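\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathbb Y}
\newcommand{\m}{\mathsf m}
\newcommand{\W}{\mathcal W_2}
\newcommand{\bW}{\overline{\mathcal W}_2}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\e}{\varepsilon}

\title{Monotone Games on Random Environment:\\ Sharp Convergence of the Mean-field Langevin System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conforti, Kazeykina and Ren proved that the mean-field Langevin system of an $n$-player game on a random environment converges to equilibrium when the interaction is small. For monotone games we remove this restriction above an explicit temperature, which depends neither on the dimension nor on the Lipschitz constant of the drift with respect to the law. At a general temperature we find the exact condition. Let $\rho$ be a log-Sobolev constant of the equilibrium, $K$ a semiconvexity constant of the costs and $L$ a Lipschitz constant of the interaction. The system converges from every initial law if $\min(K,L)\le\rho$, and we give the optimal rate when the inequality is strict. For any $K,L>\rho$ there is a two-player zero-sum game for which neither the system nor its time averages converge.
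\end{abstract}

\section{Introduction}

A basic question in game theory is whether players who follow the gradients of their own costs reach an equilibrium. For games regularized by the entropy, this learning rule is a McKean--Vlasov diffusion, the mean-field Langevin (MFL) system
\[
dX_t=-\nabla_xG(\pi_t,X_t,Y)\,dt+\sigma\,dW_t,\qquad \pi_t={\rm Law}(X_t,Y).
\]
Here $Y$ is a random environment and $G$ is the sum of the linear derivatives of the players' costs. Conforti, Kazeykina and Ren \cite{CKR} proved that the equilibrium is unique if $G$ is monotone in the sense of Lasry and Lions. Their convergence theorem for $n$ players \cite[Theorem 3.10]{CKR} allows nonconvex costs, but it requires a small Lipschitz constant $\gamma$ of $\nabla_xG$ with respect to the law, however large $\sigma$ is. They point out that adversarial training need not meet this requirement.

Much has been learned since. For one player with a convex cost, the convergence is exponential \cite{Chizat,NWS}. For zero-sum games the question of global convergence was posed by Wang and Chizat \cite{WC24}. Local convergence is proved in \cite{SSMC,WC26,AW}, and \cite{WC26} covers monotone $n$-player games. Global convergence holds for modified dynamics, with two time scales or with averaging \cite{Lu,LM}. For the MFL system itself, Mourrat and Pillaud-Vivien \cite{MPV} found a zero-sum game with oscillating solutions, at strong coupling and low temperature. To our knowledge, the positive global results for non-potential games are of two kinds. Either the drift is displacement monotone, as for convex-concave payoffs \cite{CMWW,CHMR,TT}, or the interaction is small compared with the confinement or the noise \cite{CKR,EGZ,Mon,MRW}.

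In this paper we treat games that are both nonconvex and strongly coupled. Our first result (Theorem \ref{thm:high}) keeps the structural assumptions of \cite{CKR}. It gives exponential convergence for every monotone game once $\sigma$ exceeds a threshold that does not involve $\gamma$. More generally, only the defect of monotonicity has to be small.

We then ask exactly when monotonicity implies convergence. Let $\rho$ be a log-Sobolev constant of the equilibrium, let $\nabla_x^2G\ge-K$, and let $L$ be a Lipschitz constant of the interaction. Theorems \ref{thm:crit} and \ref{thm:sharp} show that
\begin{equation}\label{eq:iff}
\text{all monotone games with constants $(\rho,K,L)$ converge globally}\iff\min(K,L)\le\rho,
\end{equation}
and that the best uniform rate is $\max\{(\rho-K)/2,\ \rho-L\}$. Thus the convexity condition $K\le0$ can be relaxed to $K\le\rho$ for an interaction of any size, and no further. Also, oscillations do not need a strong coupling: they can occur as soon as $L>\rho$. The case $L<\rho$ is a routine entropy estimate, for which we claim no novelty.

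The proofs differentiate the Wasserstein distance to the equilibrium, as Bolley, Gentil and Guillin \cite{BGG} did for linear equations. We arrange the derivative as an evolution variational inequality \cite{AGS}, in which the interaction appears only through the quantity that monotonicity controls. The main technical step is a dimension-free transport inequality for potentials that are convex only at large scales (Lemma \ref{lem:key}). The counterexample follows the scheme of \cite{MPV}, in which the law stays concentrated near a rotating point. It uses a different payoff, designed to turn both convergence estimates into equalities.

Section \ref{sec:not} fixes the setting and Section \ref{sec:main} states the results. Section \ref{sec:app} applies them to zero-sum games. The proofs are in Section \ref{sec:proof}.

\section{Notation and definitions}\label{sec:not}

\subsection{Preliminary}

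Fix a Polish space $\Y$ with a probability measure $\m$, and put $\tau=\sigma^2/2>0$. Let $\Pi$ be the set of probability measures $\pi(dx,dy)=\pi^y(dx)\m(dy)$ on $\R^N\times\Y$ with $\int|x|^2d\pi<\infty$. It is complete for the distance
\[
\bW(\pi,\pi')=\Big(\int\W^2(\pi^y,\pi'^y)\,\m(dy)\Big)^{1/2}.
\]
We write $\langle f,\pi\rangle=\int f\,d\pi$, $\Ent(\mu)=\int\mu\log\mu\,dx$, and $H$ for the relative entropy. Gradients are taken in $x$.

Given $0<\alpha\le\beta$ and $R>0$, let $\cU$ be the convex set of functions $U\in C^1(\R^N)$ such that $\nabla U$ is $\beta$-Lipschitz and
\[
(\nabla U(x)-\nabla U(x'))\cdot(x-x')\ge\alpha|x-x'|^2\qquad\text{whenever }|x-x'|\ge R.
\]
Let $\Gamma(U)$ be the probability measure proportional to $e^{-U/\tau}dx$. If $U$ also depends on $y$, then $\Gamma(U)$ has the conditional laws $\Gamma(U(\cdot,y))$ and the marginal $\m$.

A measure $\nu$ satisfies the log-Sobolev inequality ${\rm LS}(\rho)$, respectively the Talagrand inequality ${\rm T}(\rho)$, if for all $\mu$
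\[
2\rho\,\tau H(\mu|\nu)\le\int\Big|\tau\nabla\log\frac\mu\nu\Big|^2d\mu,\qquad\text{respectively}\qquad\rho\,\W^2(\mu,\nu)\le2\tau H(\mu|\nu).
\]
Recall that ${\rm LS}(\rho)$ implies ${\rm T}(\rho)$ \cite{OV}. If $U$ is $\rho$-convex, then $\Gamma(U+S)$ satisfies ${\rm LS}(\rho e^{-{\rm osc}(S)/\tau})$, by the Bakry--\'Emery and Holley--Stroock criteria \cite{BGL}.

\subsection{Game on random environment}

Write $x=(x^1,\dots,x^n)\in\R^N$. Let $\pi^{(i)}$ and $\pi^{(-i)}$ be the laws of $(x^i,y)$ and $((x^j)_{j\ne i},y)$ under $\pi$. Player $i$ minimizes $F^i(\nu,\pi^{(-i)})+\tau H(\nu|{\rm Leb}\times\m)$ over the laws $\nu$ with marginal $\m$ on $\Y$. The game enters our results only through the measurable function
\[
G(\pi,x,y)=\sum_{i=1}^n\frac{\delta F^i}{\delta\nu}\big(\pi^{(i)},\pi^{(-i)},x^i,y\big).
\]
Adding a function of $(\pi,y)$ changes nothing, so we may suppose that $G(\pi,0,y)=0$. We write $G(\pi)$ for $G(\pi,\cdot,\cdot)$. The following assumption is in force throughout. It is implied by the hypotheses of \cite[Theorem 3.10]{CKR}.

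\begin{assum}\label{ass}
There is $\gamma<\infty$ such that, for all $\pi,\pi'\in\Pi$,
\begin{itemize}
\item $G(\pi,\cdot,y)\in\cU$ for all $y$, and $\nabla G(\pi,0,\cdot)\in L^2(\m)$;
\item $|\nabla G(\pi,x,y)-\nabla G(\pi',x,y)|\le\gamma\big(\bW(\pi,\pi')+\W(\pi^y,\pi'^y)\big)$.
\end{itemize}
\end{assum}

\begin{definition}
The game is \emph{$\lambda$-monotone}, with $\lambda\ge0$, if
\[
\langle G(\pi)-G(\pi'),\pi-\pi'\rangle\ge-\lambda\,\bW^2(\pi,\pi')\qquad\text{for all }\pi,\pi'\in\Pi.
\]
It is \emph{monotone} if $\lambda=0$. An \emph{equilibrium} is a measure $\pi_*\in\Pi$ with $\pi_*=\Gamma(G(\pi_*))$.
\end{definition}

Monotonicity is the condition of \cite[Corollary 3.4]{CKR}, and it makes each $F^i$ convex in $\nu$. By the first order condition of \cite{CKR}, the equilibria of a monotone game are its Nash equilibria with conditionally independent players. Assumption \ref{ass} gives
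\begin{equation}\label{eq:lip}
|\langle G(\nu)-G(\nu'),\pi-\pi'\rangle|\le2\gamma\,\bW(\nu,\nu')\,\bW(\pi,\pi'),
\end{equation}
so every game is $2\gamma$-monotone.

\subsection{Mean-field Langevin system}

For $\pi_0\in\Pi$, the MFL system is
\begin{equation}\label{eq:MFL}
dX_t^y=-\nabla G(\pi_t,X_t^y,y)\,dt+\sigma\,dW_t,\qquad\pi_t^y={\rm Law}(X_t^y),\qquad\text{for $\m$-a.e. }y.
\end{equation}
Picard iteration, as in \cite[Theorem 3.8]{CKR}, gives a unique strong solution, and $t\mapsto\pi_t$ is $\bW$-continuous. Every equilibrium is an invariant measure.

\section{Main results}\label{sec:main}

\subsection{Equilibria}

\begin{proposition}\label{prop:ex}
Let $\rho_0=\frac\alpha2\exp\big(-\frac{N\beta^2R^2}{3\alpha\sigma^2}\big)$. Then $\Gamma(U)$ satisfies ${\rm LS}(\rho_0)$ for every $U\in\cU$. If the game is $\lambda$-monotone with $\lambda<\rho_0$, in particular if it is monotone, then it has exactly one equilibrium.
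\end{proposition}

\subsection{Convergence at high temperature}

\begin{theorem}[Interaction of any size]\label{thm:high}
Let $\e\in(0,1)$. Assume that the game is $\lambda$-monotone with $\lambda<(1-\e)\alpha$, and that
\begin{equation}\label{eq:temp}
\sigma^2\ge3000\,\frac{\beta^3R^2}{\e^2\alpha^2}.
\end{equation}
Then there is a unique equilibrium $\pi_*$, and for all $\pi_0\in\Pi$ and $t\ge0$
\[
\bW(\pi_t,\pi_*)\le e^{-((1-\e)\alpha-\lambda)t}\,\bW(\pi_0,\pi_*).
\]
\end{theorem}

\begin{remark}
Neither $\gamma$ nor $N$ appears in the statement. In contrast, the condition $2\gamma<c\sigma^2$ of \cite[Theorem 3.10]{CKR} forces $\gamma<\beta/4$ at every temperature, because the constants there satisfy $c^{-1}\ge R_2^2/2\ge2\sigma^2/\beta$.

Some bound $\lambda<\alpha$ is necessary, since $G=\frac\alpha2|x|^2-\alpha x\cdot\int x'd\pi$ is $\alpha$-monotone and has a continuum of equilibria. The order $R^2$ in \eqref{eq:temp} is optimal (Remark \ref{rem:R}). We do not claim that the dependence on $\beta/\alpha$ is optimal.
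\end{remark}

\subsection{The sharp criterion}

Consider a monotone game with equilibrium $\pi_*$. We say that it \emph{has constants $(\rho,K,L)$}, where $\rho>0$, $K\ge-\rho$ and $L\ge0$, if
\begin{itemize}
\item $\pi_*^y$ satisfies ${\rm LS}(\rho)$ for $\m$-a.e. $y$;
\item $x\mapsto G(\pi,x,y)+\frac K2|x|^2$ is convex for all $\pi$ and $y$;
\item $\|\nabla G(\pi)-\nabla G(\pi_*)\|_{L^2(\pi)}\le L\,\bW(\pi,\pi_*)$ for all $\pi$.
\end{itemize}
The triple $(\rho_0,\beta,2\gamma)$ is always admissible. The restriction $K\ge-\rho$ loses nothing, since otherwise $\rho$ can be increased to $-K$.

\begin{theorem}[Convergence]\label{thm:crit}
Let a monotone game have constants $(\rho,K,L)$ with $\min(K,L)\le\rho$. Then $\bW(\pi_t,\pi_*)\to0$ for every $\pi_0\in\Pi$. More precisely:
\begin{itemize}
\item[\rm(i)] if $K\le\rho$, then $\bW(\pi_t,\pi_*)\le e^{-(\rho-K)t/2}\,\bW(\pi_0,\pi_*)$;
\item[\rm(ii)] if $L<\rho$, then $\bW(\pi_t,\pi_*)\le Ce^{-(\rho-L)t}\,\bW(\pi_0,\pi_*)$, with $C$ depending only on $\beta$ and $\rho$;
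\item[\rm(iii)] if $L=\rho$, then $\bW(\pi_t,\pi_*)\le Ce^{-\rho_0t/2}\,\bW(\pi_0,\pi_*)$, with $C$ depending only on $\beta$ and $\rho$.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Fix $(\rho,K,L)$. The games below are two-player zero-sum games on $\R^2\times\R^2$, without environment, whose payoff is bilinear in the mixed strategies. They are monotone, satisfy Assumption \ref{ass} and have constants $(\rho,K,L)$.
\begin{itemize}
\item[\rm(i)] Let $\min(K,L)>\rho$. For every $\sigma>0$ there are such a game, a Dirac mass $\pi_0$ and a closed set $A$ with
\[
\pi_*(A)\le\tfrac14\qquad\text{and}\qquad\pi_t(A)\ge\tfrac34\quad\text{for all }t\ge0.
\]
In particular, neither $\pi_t$ nor $\frac1t\int_0^t\pi_s\,ds$ converges weakly to $\pi_*$.
\item[\rm(ii)] Let $\Lambda:=\max\{(\rho-K)/2,\rho-L\}>0$. There are such a game, independent of $\sigma$, and a Dirac mass $\pi_0$ such that, for every $t$,
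\[
\lim_{\sigma\to0}\ \W(\pi_t,\pi_*)/\W(\pi_0,\pi_*)=e^{-\Lambda t}.
\]
Hence no rate larger than $\Lambda$ holds with a prefactor independent of $\sigma$.
\end{itemize}
\end{theorem}

\begin{remark}
Together the two theorems prove \eqref{eq:iff}. This is a statement about the class of games with given constants; an individual game may converge outside this range. When $K=\rho<L$ we prove convergence without a rate.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Zero-sum games}

Let $F^1=-F^2=\int f(x^1,x^2,y)\,\nu^1(dx^1|y)\,\nu^2(dx^2|y)\,\m(dy)$. Then $\langle G(\pi)-G(\pi'),\pi-\pi'\rangle=0$, so the game is monotone. The constants $K$ and $\beta$ involve only the diagonal blocks of the Hessian of $f$, while $L$ and $\gamma$ involve only the mixed block. For example, let
\[
f=U_1(x^1)-U_2(x^2)+x^1\cdot A(y)x^2,
\]
where $A$ is bounded and $U_1,U_2$ have Lipschitz gradients and are strongly convex outside a ball. By Theorem \ref{thm:high}, there is one temperature, depending only on $U_1$ and $U_2$, above which the system converges for \emph{every} $A$. Apart from the growth of the wells, this is the form of the payoff in \cite{MPV}.

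\subsection{Adversarial training with weight decay}

Let $f=\frac a2(|x^1|^2-|x^2|^2)+x^1\cdot A(y)x^2+f_0(x^1,x^2,y)$, with $a>0$ and $A$ bounded. Suppose that $f_0$ has oscillation $D<\infty$ and bounded second derivatives in $x$, with $\nabla^2_{x^1}f_0\ge-K_0$ and $\nabla^2_{x^2}f_0\le K_0$ for some $K_0\ge0$. The regularized GAN of \cite{CKR} has this form when its activation is smooth and bounded with bounded derivatives. We may take $K=K_0-a$ and, by tensorization, $\rho=ae^{-2D/\sigma^2}$. Theorem \ref{thm:crit} gives convergence, whatever the mixed derivatives, as soon as
\[
K_0\le a\big(1+e^{-2D/\sigma^2}\big).
\]
Convexity-concavity of the payoff corresponds to $K_0\le a$.

\section{Proofs}\label{sec:proof}

\subsection{Potentials and transport maps}

For $U\in\cU$ set
\[
B_U(x,a)=U(x+a)-U(x)-\nabla U(x)\cdot a,\qquad\tilde B_U(x,a)=B_U(x+a,-a).
\]
For a unit vector $e$, let $M_eF(x)=\frac1R\int_{-R/2}^{R/2}F(x+re)\,dr$.

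\begin{lemma}\label{lem:breg}
Let $q$ be $B_U$ or $\tilde B_U$, with $U\in\cU$. Then
\begin{gather}
|q(x,a)|\le\tfrac\beta2|a|^2,\qquad|q(x,a)-q(x,a')|\le\beta\max(|a|,|a'|)\,|a-a'|,\label{q1}\\
q(x,a)\ge\tfrac\alpha2|a|^2-\beta R^2,\label{q2}\\
M_e[q(\cdot,a)]\ge\tfrac\alpha2|a|^2\qquad\text{for }e=a/|a|.\label{q3}
\end{gather}
\end{lemma}

\begin{proof}
For smooth $U$ we have $\nabla_aB_U=\nabla U(x+a)-\nabla U(x)$ and $\nabla_a\tilde B_U=\nabla^2U(x+a)a$. This gives \eqref{q1}, in general by mollification.

Put $\phi(s)=e\cdot\nabla U(x+se)$. For $s\ge0$ we have $\phi(s)-\phi(0)\ge\alpha s-2\beta s1_{s<R}$. Integrating over $[0,|a|]$ gives \eqref{q2} for $B_U$, and hence for $\tilde B_U$. Finally, $q(x+re,a)=\int_0^{|a|}w(s)\phi'(r+s)\,ds$ with $w(s)=|a|-s$ or $w(s)=s$. The mean of $\phi'$ over any interval of length $R$ is at least $\alpha$, so \eqref{q3} follows.
\end{proof}

\begin{lemma}\label{lem:shift}
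Let $\nu=e^{-\Phi}$ be a probability density with $\Phi$ strongly convex and $\nabla^2\Phi\le b$. Then $|\int(M_eF-F)\,d\nu|\le\frac{bR^2}{12}\|F\|_\infty$ for all bounded $F$.
\end{lemma}

\begin{proof}
Integration by parts gives $\|\partial_e^2\nu\|_{L^1}\le\int((\partial_e\Phi)^2+\partial_e^2\Phi)\,d\nu=2\int\partial_e^2\Phi\,d\nu\le2b$. By Taylor's formula, $\|M_e\nu-\nu\|_{L^1}\le\frac{R^2}{24}\|\partial_e^2\nu\|_{L^1}$.
\end{proof}

Call a probability measure on $\R^N$ \emph{regular} if it has finite second moment, finite entropy and a positive, locally H\"older density. The optimal map ${\rm id}+v$ from a regular $\nu$ to a regular $\mu$ is a $C^1$ diffeomorphism \cite{CEF}. The matrix $\nabla v$ is symmetric, with eigenvalues larger than $-1$. If $\nu$ has finite Fisher information, then
\begin{equation}\label{eq:D}
\mathcal D(\mu|\nu):=\Ent(\mu)-\Ent(\nu)-\int v\cdot\nabla\log\nu\,d\nu=\int\big({\rm tr}\,\nabla v-\log\det(I+\nabla v)\big)\,d\nu .
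\end{equation}
This follows from the change of variables formula and an integration by parts. Cutoff functions justify the latter, because ${\rm div}\,v\ge-N$ and both $|v|\nu$ and $|v||\nabla\nu|$ are integrable. The use of this remainder in transport inequalities is classical; see \cite{CE}.

Let $\Psi(t)=\sqrt{1+t^2}-1$. For $t>-1$ we have $t-\log(1+t)\ge\frac{t^2}{2(1+|t|)}\ge\frac12\Psi(t)$. The function $s\mapsto\Psi(\sqrt s)$ is concave, hence subadditive. Therefore, with the Hilbert--Schmidt norm,
\begin{equation}\label{eq:Dlow}
\mathcal D(\mu|\nu)\ge\tfrac12\int\Psi(|\nabla v|)\,d\nu\ge0.
\end{equation}
When $\nu=\Gamma(V)$ with $V\in\cU$, the definition of $\mathcal D$ reads
\begin{equation}\label{eq:HB}
\tau H(\mu|\nu)=\int B_V(x,v(x))\,d\nu+\tau\mathcal D(\mu|\nu).
\end{equation}

\subsection{Equilibria}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
\emph{Step 1.} Let $U_0$ be the convolution of $U$ with the centered Gaussian of covariance $\ell^2I$, where $\ell^2=\beta R^2/(6\alpha)$. Almost everywhere, $|\partial_e^2U|\le\beta$ and $M_e\partial_e^2U\ge\alpha$. Lemma \ref{lem:shift} gives $\partial_e^2U_0\ge\alpha-\beta R^2/(12\ell^2)=\alpha/2$. Since $|U-U_0|\le N\beta\ell^2/2$, the Holley--Stroock criterion yields ${\rm LS}(\rho_0)$.

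\emph{Step 2.} We prove existence and uniqueness under the following hypothesis, which holds with $\rho=\rho_0$:
\begin{equation}\label{eq:TG}
\text{for some }\rho>\lambda,\qquad\rho\,\W^2(\Gamma(U),\Gamma(V))\le2\tau H(\Gamma(U)|\Gamma(V))\quad\text{for all }U,V\in\cU.
\end{equation}
Let $\mathcal C$ be the convex hull of $\{G(\pi):\pi\in\Pi\}$. For $U\in\cU$, the identity $\int x\cdot\nabla U\,d\Gamma(U)=N\tau$ bounds the second moment of $\Gamma(U)$ by a multiple of $1+|\nabla U(0)|^2$. Hence $\Gamma(S)\in\Pi$ for $S\in\mathcal C$.

Say that $\theta\in[0,1]$ is solvable if, for every $S\in\mathcal C$, the equation $\pi=\Gamma(\theta G(\pi)+(1-\theta)S)$ has a solution in $\Pi$. Clearly $0$ is solvable. Let $\theta$ be solvable, let $0<\delta\le1-\theta$, and fix $S\in\mathcal C$. For every $\nu\in\Pi$ there is then a solution of
\[
\pi=\Gamma\big(\theta G(\pi)+\delta G(\nu)+(1-\theta-\delta)S\big).
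\]
If $\pi,\pi'$ correspond to $\nu,\nu'$, then by \eqref{eq:TG} and \eqref{eq:lip}
\begin{align*}
\rho\,\bW^2(\pi,\pi')&\le\tau H(\pi|\pi')+\tau H(\pi'|\pi)\\
&=-\theta\langle G(\pi)-G(\pi'),\pi-\pi'\rangle-\delta\langle G(\nu)-G(\nu'),\pi-\pi'\rangle\\
&\le\lambda\bW^2(\pi,\pi')+2\gamma\delta\,\bW(\nu,\nu')\,\bW(\pi,\pi').
\end{align*}
So $\nu\mapsto\pi$ is well defined, and it is a contraction if $2\gamma\delta<\rho-\lambda$. Its fixed point shows that $\theta+\delta$ is solvable. We reach $\theta=1$ in finitely many steps. The same inequality with $\theta=1$ and $\delta=0$ gives uniqueness.
\end{proof}

\subsection{Distance to the equilibrium}

Let $\pi_*$ be an equilibrium. For fixed $y$ we abbreviate
\[
\mu_t=\pi_t^y,\quad\nu=\pi_*^y,\quad U_t=G(\pi_t,\cdot,y),\quad V=G(\pi_*,\cdot,y),\quad w_t=\nabla U_t+\tau\nabla\log\mu_t.
\]
For a.e. $y$, $\mu_t$ is the law of a diffusion whose drift is Lipschitz in $x$ and continuous in $t$. We use two standard facts about such diffusions.

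\begin{itemize}
\item[(F1)] Over a time step $t\le T$, the transition density from $x$ to $x'$ lies between the two kernels $c^{\mp1}t^{-N/2}\exp(-c^{\pm1}|\theta(x)-x'|^2/t)$. Here $\theta$ is the flow of the drift, and $c$ depends only on $N,\sigma,\beta,T$ and a bound for the drift at the origin \cite[Theorem 1.2]{MPZ}. With interior H\"older regularity \cite[Chapter 6]{BKRS}, this shows that $\mu_t$ is regular for $t>0$.
\item[(F2)] The Fisher information of $\mu_t$ is locally integrable on $(0,\infty)$ \cite[Theorem 7.4.1]{BKRS}. Thus $\mu_t$ is a locally absolutely continuous curve with velocity $-w_t$. By \cite[Theorem 8.4.7 and Chapter 10]{AGS}, $\W^2(\mu_t,\nu)$ and $H(\mu_t|\nu)$ are locally absolutely continuous on $(0,\infty)$, and for a.e. $t$
\[
\frac12\frac d{dt}\W^2(\mu_t,\nu)=-\E[w_t(X)\cdot(X-Z)],\qquad\frac d{dt}H(\mu_t|\nu)=-\int w_t\cdot\nabla\log\frac{\mu_t}\nu\,d\mu_t,
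\]
where $(Z,X)$ is the optimal coupling of $(\nu,\mu_t)$.
\end{itemize}

Set $d_t=\bW(\pi_t,\pi_*)$, $h_t=\tau H(\pi_t|\pi_*)$, and
\[
Q_t(y)=\E\tilde B_{U_t}(Z,X-Z)+\tau\mathcal D(\nu|\mu_t).
\]

\begin{lemma}\label{lem:evi}
If the game is $\lambda$-monotone, then for $0\le s\le t$
\begin{equation}\label{eq:evi}
\tfrac12d_t^2+\int_s^t\Big(h_r+\int Q_r\,d\m-\lambda d_r^2\Big)dr\le\tfrac12d_s^2.
\end{equation}
\end{lemma}

\begin{proof}
By the definitions of $\tilde B$, $\mathcal D$ and $H$,
\begin{align*}
\E[\nabla U_t(X)\cdot(X-Z)]&=\langle U_t,\mu_t-\nu\rangle+\E\tilde B_{U_t}(Z,X-Z),\\
\E[\nabla\log\mu_t(X)\cdot(X-Z)]&=\Ent(\mu_t)-\Ent(\nu)+\mathcal D(\nu|\mu_t),\\
\tau\Ent(\mu_t)-\tau\Ent(\nu)&=\tau H(\mu_t|\nu)-\langle V,\mu_t-\nu\rangle.
\end{align*}
Hence (F2) gives
\[
-\frac12\frac d{dt}\W^2(\mu_t,\nu)=\langle U_t-V,\mu_t-\nu\rangle+\tau H(\mu_t|\nu)+Q_t(y).
\]
The terms $H$ and $\mathcal D$ are nonnegative. The other terms are integrable in $y$ and locally in $t$, by Assumption \ref{ass} and \eqref{q1}. We may therefore integrate over $[s,t]\times\Y$ for $s>0$. The first term on the right integrates in $y$ to $\langle G(\pi_t)-G(\pi_*),\pi_t-\pi_*\rangle\ge-\lambda d_t^2$. The case $s=0$ follows by continuity.
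\end{proof}

\subsection{High temperature}

By \eqref{q3}, a potential in $\cU$ is convex on average along segments of length $R$. The next lemma uses the remainder $\mathcal D$ to show that the displacement is nearly constant at that scale, so that this averaging does take place. We localize by Gaussian conditioning, as in the proximal sampler \cite{LST}.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:temp}. Let $U,V\in\cU$, and let $q$ be $B_U$ or $\tilde B_U$. Let ${\rm id}+v$ be the optimal map from $\nu=\Gamma(V)$ to a regular measure $\mu$. Then
\[
\int q(x,v(x))\,d\nu+\frac\tau2\mathcal D(\mu|\nu)\ge(1-\e)\frac\alpha2\,\W^2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Put $\ell^2=5\beta R^2/(\e\alpha)$, so that $\ell\ge R$. Condition \eqref{eq:temp} reads
\begin{equation}\label{eq:temp2}
\tau\ge300\beta^2\ell^2/(\e\alpha),
\end{equation}
and in particular $\tau\ge2\beta\ell^2$. Let $Z\sim\nu$, and let $\zeta-Z$ be an independent centered Gaussian of covariance $\ell^2I$. Given $\zeta$, the law of $Z$ is $e^{-\Phi}$ with $\Phi=V/\tau+|\cdot-\zeta|^2/(2\ell^2)+{\rm const}$, so
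\begin{equation}\label{eq:cond}
\frac1{2\ell^2}\le\nabla^2\Phi\le\frac3{2\ell^2}.
\end{equation}
Let $Z'$ be a conditionally independent copy of $Z$ given $\zeta$. Set
\[
a=v(Z),\qquad a'=v(Z'),\qquad\delta=\min(|a-a'|,\ell),\qquad W=\W(\mu,\nu).
\]
Then $\E|a|^2=\E|a'|^2=W^2$.

\emph{Step 1: $\E\delta^2\le25\ell^2\mathcal D(\mu|\nu)$.} Condition on $\zeta$. By \eqref{eq:cond} and Caffarelli's contraction theorem \cite{Caf}, $e^{-\Phi}$ is the image of the standard Gaussian under a $\sqrt2\ell$-Lipschitz map $S$. Let $\xi,\xi'$ be independent standard Gaussians. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} states that, for locally Lipschitz $g:\R^N\to\R^N$ and convex $\varphi\ge0$,
\[
\E\varphi\big(g(\xi)-g(\xi')\big)\le\E\varphi\big(c_0\nabla g(\xi)\xi'\big),\qquad c_0=\arccos0<1.58.
\]
Take $g=v\circ S/\ell$ and $\varphi=\Psi(|\cdot|)$. Since $\Psi(\sqrt{\cdot})$ is concave, Jensen's inequality in $\xi'$ bounds the right side by $\E\Psi(\sqrt5\,|\nabla v(S\xi)|)\le5\,\E\Psi(|\nabla v(S\xi)|)$. Averaging over $\zeta$ and using \eqref{eq:Dlow}, we get $\E\Psi(|a-a'|/\ell)\le10\,\mathcal D(\mu|\nu)$. Finally, $\min(t,1)^2\le\frac52\Psi(t)$ for $t\ge0$.

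\emph{Step 2: replacing $a$ by $a'$.} Let $p(x,a)=q(x,a)-\frac\alpha2|a|^2$. By Lemma \ref{lem:breg},
\[
|p(x,a)|\le\beta|a|^2,\qquad p\ge-\beta R^2,\qquad|p(x,a)-p(x,a')|\le2\beta(|a'|+|a-a'|)|a-a'|.
\]
We claim that
\begin{equation}\label{eq:point}
p(Z,a)\ge1_{|a'|\le\ell}\,p(Z,a')-2\beta(|a'|+\delta)\delta-\frac{\beta R^2}{\ell^2}|a'|^2.
\end{equation}
If $|a'|>\ell$, the right side is at most $-\beta R^2$. If $|a'|\le\ell$ and $|a-a'|>\ell$, it is at most $\beta\ell^2-2\beta\ell^2\le-\beta R^2$. In the remaining case, \eqref{eq:point} follows from the Lipschitz bound.

\emph{Step 3: averaging.} Given $(\zeta,Z')$, the vector $a'$ is fixed and $Z$ has the law $e^{-\Phi}$. By \eqref{q3}, $M_e[p(\cdot,a')]\ge0$ for $e=a'/|a'|$. Lemma \ref{lem:shift} and \eqref{eq:cond} give
\[
\E[p(Z,a')\,|\,\zeta,Z']\ge-\frac{\beta R^2}{8\ell^2}|a'|^2.
\]
Take expectations in \eqref{eq:point}. Using $\frac{9\beta R^2}{8\ell^2}\le\frac{\e\alpha}4$ and $2\beta|a'|\delta\le\frac{\e\alpha}4|a'|^2+\frac{4\beta^2}{\e\alpha}\delta^2$, we obtain
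\[
\E p(Z,a)\ge-\frac{\e\alpha}2W^2-\frac{6\beta^2}{\e\alpha}\E\delta^2\ge-\frac{\e\alpha}2W^2-\frac\tau2\mathcal D(\mu|\nu).
\]
The last inequality follows from Step 1 and \eqref{eq:temp2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Lemma \ref{lem:key} with $q=B_V$, together with \eqref{eq:HB}, gives \eqref{eq:TG} with $\rho=(1-\e)\alpha$. So there is a unique equilibrium. Now apply the lemma with $q=B_V$ and with $q=\tilde B_{U_t}$, and add the two inequalities. By \eqref{eq:HB} and $\mathcal D(\nu|\mu_t)\ge0$,
\[
\tau H(\mu_t|\nu)+Q_t(y)\ge(1-\e)\alpha\,\W^2(\mu_t,\nu).
\]
Insert this in \eqref{eq:evi} and apply Gronwall's lemma.
\end{proof}

\subsection{The sharp criterion}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\emph{Step 1: proof of {\rm(i)}.} Semiconvexity gives $\int Q_t\,d\m\ge-\frac K2d_t^2$, and ${\rm T}(\rho)$ gives $h_t\ge\frac\rho2d_t^2$. Now use \eqref{eq:evi} with $\lambda=0$.

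\emph{Step 2: proof of {\rm(ii)} and {\rm(iii)}.} Since $\int Q_t\,d\m\ge-\frac\beta2d_t^2$, inequality \eqref{eq:evi} gives
\begin{equation}\label{eq:h1}
d_t\le e^{\beta t/2}d_0,\qquad\int_0^1h_t\,dt\le\tfrac12e^\beta d_0^2.
\end{equation}
Let $u=\tau\nabla\log(\pi_t/\pi_*)$ and $b=\nabla G(\pi_t)-\nabla G(\pi_*)$, so that $w_t=u+b$. Note that $2u\cdot w_t=|u|^2+|w_t|^2-|b|^2$. With norms in $L^2(\pi_t)$, we have $\|b\|\le Ld_t$. Integrate (F2) in $y$, starting from a time at which $h$ is finite. This shows that $h$ is locally absolutely continuous on $(0,\infty)$, and that
\[
h_t'=-\langle u,u+b\rangle_{L^2(\pi_t)}=-\tfrac12\|u\|^2-\tfrac12\|w_t\|^2+\tfrac12\|b\|^2.
\]
By ${\rm LS}(\rho)$ and ${\rm T}(\rho)$, $\|u\|^2\ge2\rho h_t\ge\rho^2d_t^2$, so $\|b\|\le(L/\rho)\|u\|$. If $L<\rho$, then
\[
h_t'\le-(1-L/\rho)\|u\|^2\le-2(\rho-L)h_t.
\]
If $L=\rho$, then $h_t'\le-\frac12\|w_t\|^2$. Let $\hat\pi=\Gamma(G(\pi_t))$. By Proposition \ref{prop:ex}, $\|w_t\|^2\ge2\rho_0\tau H(\pi_t|\hat\pi)$. As in the entropy sandwich of \cite{Chizat,NWS}, monotonicity gives
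\[
\tau H(\pi_t|\hat\pi)\ge\tau H(\pi_t|\hat\pi)-\tau H(\pi_*|\hat\pi)=h_t+\langle G(\pi_t)-G(\pi_*),\pi_t-\pi_*\rangle\ge h_t.
\]
Thus $h_t'\le-\rho_0h_t$. In both cases $h$ is nonincreasing, so $h_1\le\frac12e^\beta d_0^2$ by \eqref{eq:h1}. We conclude with ${\rm T}(\rho)$ for $t\ge1$, and with \eqref{eq:h1} for $t\le1$.

\emph{Step 3: convergence when $K=\rho$.} By Step 1, $d_t$ is nonincreasing, so it suffices to show that $d_{t_k}\to0$ along some sequence. Write $W_t(y)=\W(\mu_t,\nu)$ and $\Delta_t=Q_t+\frac\rho2W_t^2\ge0$. By \eqref{eq:evi} and ${\rm T}(\rho)$, we have $\int_0^\infty\!\int\Delta_t\,d\m\,dt<\infty$. Choose $t_k\to\infty$, $t_k\ge1$, such that $\Delta_{t_k}\to0$ in $L^1(\m)$ and $\m$-a.e.

Let ${\rm id}+v_k$ be the optimal map from $\mu_{t_k}$ to $\nu$, and let $p_k(x,a)=B_{U_{t_k}}(x,a)+\frac\rho2|a|^2\ge0$. Then
\[
\Delta_{t_k}=\int p_k(x,v_k(x))\,d\mu_{t_k}+\tau\mathcal D(\nu|\mu_{t_k}).
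\]
By \eqref{q2}, $p_k(x,a)\ge\frac\alpha4|a|^2$ when $|a|^2\ge r^2:=4\beta R^2/\alpha$. Therefore
\begin{equation}\label{eq:ui}
W_{t_k}^2\le\int\min(|v_k|^2,r^2)\,d\mu_{t_k}+\frac4\alpha\Delta_{t_k}.
\end{equation}

Fix $y$ with $\Delta_{t_k}(y)\to0$, and a subsequence along which $W_{t_k-1}(y)$ is bounded. We claim that $W_{t_k}(y)\to0$ along it. A synchronous coupling with the stationary solution gives
\[
W_t(y)\le e^{\beta+\gamma}\big(W_{t_k-1}(y)+\gamma d_0\big)\qquad\text{for }t\in[t_k-1,t_k].
\]
So the second moments and $|\nabla U_t(0)|$ are bounded on these intervals. By (F1), the densities $\mu_{t_k}$ are bounded above, and bounded below on each ball, uniformly in $k$. Hence $v_k$ is bounded in $L^2_{\rm loc}$, and \eqref{eq:Dlow} gives $\nabla v_k\to0$ in $L^1_{\rm loc}$. By Poincar\'e's inequality, every subsequence has a further subsequence along which $v_k$ converges in $L^1_{\rm loc}$ to a constant vector $a$.

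We also have $\int_{|x|\le R}p_k(x,v_k(x))\,dx\to0$. By \eqref{q1} and bounded convergence in measure, $\int_{|x|\le R}p_k(x,a)\,dx\to0$. On the other hand, $p_k\ge0$ and \eqref{q3} bound this integral below by $\frac\alpha2|a|^2\,{\rm Leb}\{|x|\le R/2\}$. So $a=0$. The measures $\mu_{t_k}$ are tight with bounded densities, so the claim follows from \eqref{eq:ui}.

The claim shows that $W_{t_k}1_{\{W_{t_k-1}\le B\}}\to0$ $\m$-a.e., for every $B$. Since $\m(W_{t_k-1}>B)\le d_0^2/B^2$, we get $W_{t_k}\to0$ in $\m$-measure. By \eqref{eq:ui},
\[
d_{t_k}^2\le\int\min(W_{t_k}^2,r^2)\,d\m+\frac4\alpha\int\Delta_{t_k}\,d\m\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Multiplying $G$ and $\sigma^2$ by the same constant is a change of time, so we may assume $\rho=1$. The dilation $x\mapsto cx$, with the payoff $c^2f(\cdot/c)$, multiplies $\sigma$ and $R$ by $c$ and preserves $\rho,K,L,\alpha,\beta$. So it suffices to prove (i) for one value of $\sigma$.

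\emph{Step 1: the game.} For $u,u'\in\R$ let
\[
s(u,u')={\rm sgn}(uu')\min(|u|,|u'|)\,(|u'|-|u|).
\]
This function is $C^1$, antisymmetric and odd in each variable, with
\[
\partial_us(u,u')=u'-2\,{\rm sgn}(u')\min(|u|,|u'|).
\]
The derivative is $2$-Lipschitz in $u$, $1$-Lipschitz in $u'$ and bounded by $|u'|$. Moreover $\partial_us(u,u)=-u$.

Fix an odd $C^2$ function $\psi$, equal to the identity on $[-2,2]$, with $0\le\psi'\le1$, $|\psi|\le4$ and $|\psi''|\le1$. For parameters $\vartheta\in[0,\frac54]$ and $\omega\in[0,\frac12]$, and $x,x'\in\R^2$, let
\[
k(x,x')=\vartheta\sum_{j=1}^2s\big(\psi(x_j),\psi(x_j')\big)+\omega\big(\psi(x_1)\psi(x_2')-\psi(x_2)\psi(x_1')\big).
\]
Let $n(x)$ be the difference between $x$ and its projection on $[-1,1]^2$. Put $M=1500$ and $U(x)=\frac12|x|^2+\frac M2|n(x)|^2$. The payoff is
\[
f(x,x')=U(x)-U(x')+k(x,x').
\]
The game is zero-sum and bilinear, hence monotone. Since $k$ is antisymmetric, a player whose opponent has the law $\mu$ moves in the potential $U_\mu=U+\int k(\cdot,x')\,\mu(dx')$.

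The function $U_\mu$ is the sum of a function of $x_1$ and a function of $x_2$. The terms containing $\psi''$ vanish for $|x_j|\le2$ and are bounded by $4(\vartheta+\omega)\le8$. Hence, almost everywhere,
\begin{equation}\label{eq:hess}
1-2\vartheta+(M-8)1_{|x_j|>1}\le\partial_j^2U_\mu\le M+12.
\end{equation}
Also, $\nabla_xk(x,\cdot)$ is bounded and $(\vartheta+\omega)$-Lipschitz. Thus Assumption \ref{ass} holds, with absolute constants $\alpha,\beta,R$.

Since $U$ is even and $k(x,\cdot)$ is odd, the equilibrium is $\Gamma(U)\otimes\Gamma(U)$. Since $U$ is $1$-convex, the game has constants
\begin{equation}\label{eq:const}
(1,\ 2\vartheta-1,\ \vartheta+\omega).
\end{equation}

\emph{Step 2: a reference trajectory.} Start both players at $\xi_0=(1,0)$. By uniqueness they have the same law $\mu_t$, which is the law of the solution of $dX_t=-\nabla U_{\mu_t}(X_t)\,dt+\sigma\,dW_t$. Define $\xi$ by $\dot\xi_t=-\nabla U_{\mu_t}(\xi_t)$, and put $\delta_t^2=\E|X_t-\xi_t|^2$. Let $J(x_1,x_2)=(-x_2,x_1)$. On $[-2,2]^2$ we have $\nabla_xk(\xi,\xi)=-\vartheta\xi-\omega J\xi$. So, while $\xi$ stays in this square,
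\begin{equation}\label{eq:xi}
\dot\xi=(\vartheta-1)\xi+\omega J\xi-Mn(\xi)+r_t,\qquad|r_t|\le2\delta_t.
\end{equation}

For each of the four vectors $e=(\pm1,0),(0,\pm1)$, let $z_e(t)=\E[((e\cdot(X_t-\xi_t))^+)^2]$. Then $\delta_t^2=\sum_ez_e(t)$. If $e\cdot X_t>e\cdot\xi_t\ge1$, the interval between these two coordinates lies in the strongly convex region of \eqref{eq:hess}. It\^o's formula therefore gives
\begin{equation}\label{eq:z}
z_e'\le2\big(2-(M-8)1_{e\cdot\xi_t\ge1}\big)z_e+\sigma^2,\qquad z_e(0)=0.
\end{equation}

\emph{Step 3: proof of {\rm(ii)}.} Take $\omega=0$ and $\vartheta=1-\Lambda\in[0,1)$. Then $2\vartheta-1\le K$ and $\vartheta\le L$, so \eqref{eq:const} gives the required constants. As $\sigma\to0$, \eqref{eq:z} shows that $\delta_t\to0$ locally uniformly. Then \eqref{eq:xi} gives $\xi_t\to e^{-\Lambda t}\xi_0$. The second moment of $\Gamma(U)$ is at most $\sigma^2$, so (ii) follows.

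\emph{Step 4: rotation.} For (i), take $\vartheta=1+\omega/2$, with $\omega\in(0,\frac12]$ so small that $1+\omega\le K$ and $1+\frac32\omega\le L$. Let $t_*=\inf\{t:\delta_t\ge\omega/16\}$. In this step we work on $[0,t_*)$ and measure time in units of $1/\omega$. Equation \eqref{eq:xi} becomes
\[
\dot\xi=\tfrac12\xi+J\xi-\tfrac M\omega n(\xi)+\tilde r,\qquad|\tilde r|\le\tfrac18.
\]
On the circle $|\xi|=1$ the radial velocity is at least $\frac38$. Where $|\xi_j|=\frac32$, the $j$-th component of the velocity points inwards. Hence $\xi$ stays in $\{|\xi|\ge1\}\cap[-\frac32,\frac32]^2$. Suppose that at some time $\xi=(c,0)$ with $c\ge1$.
\begin{itemize}
\item While $\xi_1\ge0$ and $0\le\xi_2\le1$, we have $\dot\xi_2\ge\frac12(\xi_1+\xi_2)-\frac18\ge\frac38$. So $\xi_2$ reaches $1$ within $3$ units of time, and it stays at least $1$ as long as $\xi_1\ge0$. Note that $\xi_1$ cannot vanish earlier, since $|\xi|\ge1$.
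\item While $\xi_1\ge0$ and $\xi_2\ge1$, we have $\dot\xi_1\le\frac34-1+\frac18=-\frac18$. So, within $15$ units in total, $\xi$ reaches a point $(0,c')$ with $c'\ge1$.
\item While $0\le\xi_2\le\frac14$, we have $\dot\xi_2<2$, and $\dot\xi_1\ge\frac18$ whenever $\xi_1=1$. So $\xi_1\ge1$ during the first $\frac18$ unit.
\end{itemize}
The form of the equation is invariant under $J$, so the argument repeats in each quadrant. Return to the original time and put $T=61/\omega$. We have shown that, in every interval of length $T$ contained in $[0,t_*)$, the point $\xi$ spends a time at least $1/(8\omega)$ in each half-plane $\{e\cdot\xi\ge1\}$.

\emph{Step 5: conclusion.} We have $(M-8)/(8\omega)\ge3T$. For $t<t_*$, \eqref{eq:z} and Step 4 give
\[
z_e(t)\le\sigma^2\int_0^t\exp\big(4u-6T\lfloor u/T\rfloor\big)\,du\le\tfrac12\sigma^2e^{6T}.
\]
Choose $\sigma$ so small that $2\sigma^2e^{6T}\le(\omega/32)^2$. Then $\delta_t\le\omega/32$ on $[0,t_*)$, so $t_*=\infty$ by continuity. Let $A=\{(x,x'):|x|\ge\frac12\}$. Since $|\xi_t|\ge1$, Chebyshev's inequality gives $\pi_t(A)\ge1-4\delta_t^2\ge\frac34$ for all $t$. On the other hand, $\pi_*(A)\le4\sigma^2\le\frac14$.
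\end{proof}

\begin{remark}\label{rem:R}
Fix $\omega=\frac12$ and dilate this example. We obtain absolute constants $\alpha,\beta,c>0$ such that, for every $R>0$, some monotone game with potentials in $\cU$ fails to converge at $\sigma^2=cR^2$. So the order $R^2$ in \eqref{eq:temp} cannot be improved.
\end{remark}

\end{document}
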